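\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=3cm]{geometry}
\setenumerate{label={\normalfont(\roman*)},itemsep=0em}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{ndef}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\J}{\mathrm J}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\textbf{The sharp symmetry threshold for energy minimisers with prescribed Jacobian}}
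\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider maps of the disc which fix the boundary and whose Jacobian is a given radially symmetric function $f\geq0$. We prove that the radial stretching is the unique minimiser of the Dirichlet energy whenever $f(r)$ is at most $\sqrt3$ times the average of $f$ over $B_r$. With any larger constant this fails, even for smooth positive data. Guerra, Koch and Lindberg had obtained the result with constant $1$. For the $2p$-Dirichlet energy we show that the best constant always exceeds $1$ and that it equals $1+(1+o(1))2^{1-p}$ as $p\to\infty$.
\end{abstract}

\section{Introduction}

Let $B\subset\mathbb R^2\cong\C$ be the unit disc and write $\J u\equiv\det\D u$. The Dirichlet problem
\begin{equation}\label{eq:jac}
\begin{cases}\J u=f&\text{a.e.\ in }B,\\ u=\mathrm{id}&\text{on }\partial B,\end{cases}
\end{equation}
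is solvable for smooth positive $f$ of mean one \cite{DM}, but it is underdetermined. As in incompressible elasticity, one may try to select a solution by minimising an energy. For $1\leq p<\infty$ we set
\[
\E_p(u)\equiv\int_B|\D u|^{2p},\qquad \A_p(f)\equiv\{u\in \mathrm{id}+W_0^{1,2p}(B,\C):\J u=f\text{ a.e.}\},
\]
and we call a minimiser of $\E_p$ in $\A_p(f)$ a \emph{$2p$-energy minimiser for $f$}.

By a \emph{datum} we mean a radially symmetric $f\in L^1(B)$ with $f\geq0$ and $\fint_Bf=1$. Each datum comes with a distinguished formal solution of \eqref{eq:jac}, the \emph{radial stretching}
\[
\phi(re^{i\theta})\equiv\rho(r)e^{i\theta},\qquad \rho(r)^2\equiv\int_0^r2sf(s)\dd s.
\]
The following problem is recorded in \cite[Question 9]{Ye}.

\begin{question}[H\'elein]
Does $\phi$ minimise the Dirichlet energy among the solutions of \eqref{eq:jac}?
\end{question}

\textsc{Guerra}, \textsc{Koch} and \textsc{Lindberg} \cite{GKL} showed that the answer depends on the quantity
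\[
\lambda[f]\equiv\inf\Big\{\Lambda: f(r)\leq\Lambda\fint_{B_r}f\ \text{ for a.e.\ }r\in(0,1)\Big\}.
\]
For data bounded away from zero, they proved that $\phi$ is the unique $2p$-energy minimiser if $\lambda[f]\leq1$. They also gave examples, with $\lambda[f]$ large, in which $\phi$ is not a minimiser. The journal version of \cite{GKL} shows moreover that for large $\lambda[f]$ there may be uncountably many minimisers. Our aim is to find where the transition takes place.

\begin{ndef}
The \emph{symmetry threshold} $\lambda_p$ is the supremum of those $\Lambda$ for which $\E_p(\phi)<\E_p(u)$ whenever $f$ is a datum with $\lambda[f]\leq\Lambda$ and $u\in\A_p(f)\setminus\{\phi\}$.
\end{ndef}

\subsection{The Dirichlet energy}

Our main result is that $\lambda_1=\sqrt3$, with symmetry holding at the endpoint.

\begin{bigthm}\label{thm:A}
The following statements hold.
\begin{enumerate}
\item\label{it:sym} Let $f$ be a datum with $\A_1(f)\neq\emptyset$. If
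\[
f(r)\leq\sqrt3\fint_{B_r}f\qquad\text{for a.e.\ }r\in(0,1),
\]
then $\phi$ is the unique $2$-energy minimiser for $f$.
\item\label{it:break} For every $\Lambda>\sqrt3$ there is a positive datum $f\in C^\infty(\overline B)$, with $\lambda[f]\leq\Lambda$, for which $\phi$ is not a $2$-energy minimiser. This datum has uncountably many minimisers, and none of them commutes with all rotations.
\end{enumerate}
\end{bigthm}

When $\lambda[f]<\infty$, the maximal inequality shows that $\phi\in\A_1(f)$ if $f\in L\log L(B)$, and that $\phi\in\A_p(f)$ if $f\in L^p(B)$ and $p>1$, see \cite{GKL}.

Let us describe the proof. In \cite{GKL} the energies of $u$ and $\phi$ are compared on each circle, by means of the isoperimetric inequality. Once $\lambda[f]>1$, a competitor can have less energy than $\phi$ on some circles. We therefore bound the difference of the energies from below by the radial derivative of a suitable function $V$. One part of $V$ is a quadratic form in the moduli of the Fourier coefficients of $u$. The other is built from the moment of inertia of $u(B_r)$, and it is there that we use the constraint pointwise, rather than just its mean over circles. For \ref{it:break} we take data made of thin concentric layers, which prefer to buckle into ovals.

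Fourier series were used for the isoperimetric problem by \textsc{Hurwitz} \cite{Hur}, and for a Dirichlet energy with Jacobian constraint by \textsc{Bevan} \cite{Bev}. The instability behind \ref{it:break} is analogous to the buckling of laminated elastic materials \cite{GMT,TM}. We also mention that \textsc{Bevan}, \textsc{Kru\v z\'\i k} and \textsc{Valdman} \cite{BKV} proved the minimality of $\phi$ for an explicit two-parameter family of data, generated by a piecewise constant pressure. In that family $\lambda[f]$ can be close to $3$, so the condition in \ref{it:sym} is not necessary for an individual datum.

\subsection{Higher exponents}

For $p>1$ we do not determine $\lambda_p$ exactly, but we find its asymptotic behaviour.

\begin{bigthm}\label{thm:B}
For every $p\in[1,\infty)$ we have $1<\lambda_p\leq1+2^{1-p}$. Moreover,
\[
\lim_{p\to\infty}2^{p-1}(\lambda_p-1)=1.
\]
\end{bigthm}

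Thus the constant $1$ of \cite{GKL} can be improved for each $p$, although no larger constant works for all $p$ at once. The case of the data $f_\varepsilon(r)\equiv(1+\frac\varepsilon2)r^\varepsilon$, with $\varepsilon>0$ small, was left open in \cite[\S3]{GKL}. Since $\lambda[f_\varepsilon]=1+\frac\varepsilon2$, we obtain:

\begin{bigcor}
The radial stretching is the unique $2p$-energy minimiser for $f_\varepsilon$ if $0\leq\varepsilon<2(\lambda_p-1)$. For $p=1$ this holds for all $0\leq\varepsilon\leq2\sqrt3-2$.
\end{bigcor}

\subsection*{Outline}
Section \ref{sec:polar} collects some identities in polar coordinates. We prove Theorem \ref{thm:A}\ref{it:sym} in Section \ref{sec:sym}. Section \ref{sec:break} contains the proofs of Theorem \ref{thm:A}\ref{it:break} and of the upper bound in Theorem \ref{thm:B}. The lower bounds are proved in Section \ref{sec:p}.

\subsection*{Notation}
We write $z=re^{i\theta}$ and $t=\log r\in(-\infty,0]$, and a prime denotes the derivative in $t$. The mean over $\theta\in[0,2\pi]$ is $\av{\cdot}$. We set $z\wedge w\equiv\operatorname{Im}(\bar zw)$ and $d_k\equiv k(k-1)$ for $k\in\Z$. Matrices carry the Euclidean norm.

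\section{Polar coordinates and Fourier coefficients}\label{sec:polar}

Fix a datum with $\lambda[f]<\infty$. As $(\rho^2)'=2r^2f\leq2\lambda[f]\rho^2$ and $\rho=1$ at $t=0$, the function $\rho$ is positive. Hence we can define
\[
\lambda(t)\equiv\frac{\rho'}{\rho}=\frac{f(r)}{\fint_{B_r}f}\in[0,\lambda[f]].
\]
Let $u\in\A_p(f)$, so that $u_t\wedge u_\theta=\lambda\rho^2$. Write $u=\sum_kc_k(t)e^{ik\theta}$, $a_k\equiv|c_k|$ and
\begin{equation}\label{eq:SXD}
S\equiv\sum_{k\neq0}a_k^2,\qquad X\equiv\sum_kk^2a_k^2=\av{|u_\theta|^2},\qquad\Delta\equiv\sum_kd_ka_k^2\geq0.
\end{equation}
The integral of the Jacobian of a $W^{1,2}$ map over $B_r$ depends only on its trace. Comparing with the harmonic extension, we find that
\begin{equation}\label{eq:area}
\sum_kka_k^2=\frac1\pi\int_{B_r}\J u=\rho^2,\qquad\text{and so}\qquad X=\rho^2+\Delta.
\end{equation}
In particular $r^2|\D\phi|^2=(1+\lambda^2)\rho^2\leq(1+\lambda^2)X$, and thus $\phi\in\A_p(f)$. The excess energy on a circle is
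\[
L\equiv\av{|u_t|^2+|u_\theta|^2}-(1+\lambda^2)\rho^2,\qquad\text{so that}\qquad \E_1(u)-\E_1(\phi)=2\pi\int_{-\infty}^0L\dd t.
\]
Since $|u_t+i\lambda u_\theta|^2=|u_t|^2+\lambda^2|u_\theta|^2-2\lambda^2\rho^2$, we have
\begin{equation}\label{eq:L}
L=K+(1-\lambda^2)\Delta,\qquad K\equiv\av{|u_t+i\lambda u_\theta|^2}=\sum_k|c_k'-k\lambda c_k|^2.
\end{equation}

\begin{lemma}\label{lem:unique}
If $\Delta=K=0$ for a.e.\ $t$, then $u=\phi$.
\end{lemma}
\begin{proof}
We have $c_k=0$ for $k\neq0,1$, as well as $c_0'=0$ and $c_1'=\lambda c_1$. The boundary condition gives $c_0=0$ and $c_1=\rho$.
\end{proof}

The role of the moment of inertia will be played by
\[
M(t)\equiv4\int_{-\infty}^t\lambda\rho^2S.
\]
It is positive, since $S>0$ by \eqref{eq:area} and $\int_{-\infty}^t2\lambda\rho^2=\rho^2>0$.

\begin{lemma}\label{lem:M}
Suppose that $u(t,\cdot)$ is bounded, and let $g_n$ be the Fourier coefficients of $(u(t,\cdot)-c_0(t))^2$. Then $M(t)\leq\frac12\sum_nn|g_n|^2$. In particular $M(0)\leq1$.
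\end{lemma}
\begin{proof}
Fix $t$ and put $v\equiv u-c_0(t)$. On every circle $S\leq\av{|v|^2}$, so $M(t)\leq\frac2\pi\int_{B_r}|v|^2f$. Let $F_N(z)\equiv\psi_N(|z|)z^2/|z|^2$, where $\psi_N$ is smooth, non-decreasing, equal to $s^2$ on $[0,N]$ and eventually constant. Then $F_N$ is smooth and Lipschitz, $\J F_N\geq0$, and $\J F_N(z)=4|z|^2$ for $|z|\leq N$. The harmonic extension $h$ of $v|_{\partial B_r}$ is bounded, so for large $N$ the maps $F_N\circ v$ and $h^2$ have the same trace. By Fatou's lemma,
\[
4\int_{B_r}|v|^2f\leq\liminf_{N\to\infty}\int_{B_r}\J(F_N\circ v)=\int_{B_r}\J(h^2)=\pi\sum_nn|g_n|^2.\qedhere
\]
\end{proof}

\section{Symmetric minimisers of the Dirichlet energy}\label{sec:sym}

The modes $-1$ and $3$ are the first to become unstable, and we treat them separately. Put $x\equiv a_{-1}$, $y\equiv a_3$ and $I\equiv\Z\setminus\{-1,0,1,3\}$, and define
\begin{equation}\label{eq:V}
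Q\equiv\frac{\sqrt3}4(3x^2-2xy-5y^2)-\sum_{k\in I}\sgn(k)\sqrt{d_k}\,a_k^2,\qquad V\equiv Q-\frac{\sqrt3}4\big(\sqrt M-\rho^2\big).
\end{equation}
Theorem \ref{thm:A}\ref{it:sym} will follow by integrating the next inequality.

\begin{prop}\label{prop:main}
Let $\lambda[f]\leq\sqrt3$ and $u\in\A_1(f)$. For a.e.\ $t$ we have $L\geq V'$, with strict inequality if $\Delta(t)>0$.
\end{prop}

The proof rests on two lemmas about a single closed curve. Both involve the quadratic form
\[
q\equiv a_1^2+2xy+4y^2+\frac{(x-3y)^2}{12}+\sum_{k\in I}w_ka_k^2,\qquad w_k\equiv1+\frac4{\sqrt3}|k|\sqrt{d_k}-2d_k.
\]
Its coefficients satisfy
\begin{equation}\label{eq:w}
\begin{gathered}
w_2\geq\tfrac72,\qquad w_4=9,\qquad w_k\geq k+1+\tfrac3{10}d_k\quad(k\geq5),\\
w_{-2}\geq\tfrac3{10},\qquad w_k\geq1\quad(k\leq-3),\qquad w_k-k\geq\tfrac14d_k\quad(k\in I).
\end{gathered}
\end{equation}
Indeed, $w_2=3.53\ldots$, $w_4=9$, $w_{-2}=0.31\ldots$ and $w_{-3}=1$. For the other indices we use $4/\sqrt3>2.3$, together with $\sqrt{d_k}\geq k-0.55$ for $k\geq5$ and $\sqrt{d_{-j}}\geq j+0.4$ for $j\geq4$. These give $w_k\geq1+0.3k^2+0.7k$ and $w_{-j}\geq1+0.3j^2-1.08j$, and \eqref{eq:w} follows.

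The first lemma bounds the moment of inertia. As in \textsc{Carleman}'s proof of the isoperimetric inequality \cite{Car}, we apply weighted Cauchy--Schwarz inequalities to the coefficients of a square.

\begin{lemma}\label{lem:quartic}
Let $\gamma=\sum_{k\neq0}c_ke^{ik\theta}\in W^{1,2}(\mathbb S^1,\C)$ and $a_k=|c_k|$. The Fourier coefficients $g_n$ of $\gamma^2$ satisfy
\[
\frac12\sum_nn|g_n|^2\leq q^2+\frac34\Delta^2.
\]
\end{lemma}

\begin{proof}
In this proof the indices $j,k$ range over $\Z\setminus\{0,1\}$. Put $h_n\equiv\sum_{j+k=n}a_ja_k$ and
\[
Y\equiv2xy+\sum_{m\geq4}(a_m^2+a_{2-m}^2),\qquad W\equiv\tfrac72a_2^2+4y^2+8a_4^2+\sum_{m\geq5}\big(m+\tfrac3{10}d_m\big)a_m^2.
\]

\emph{Step 1: eliminating $a_1$.} By \eqref{eq:w} we have $q\geq a_1^2+Y-\frac7{10}a_{-2}^2+W$, and so
\begin{equation}\label{eq:q2}
q^2\geq(a_1^2+Y)^2-\tfrac75a_{-2}^2(a_1^2+Y)+2a_1^2W+4xyW+W^2.
\end{equation}
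On the other hand $|g_1|\leq h_1$, $|g_2|\leq a_1^2+Y$ and $|g_n|\leq2a_1a_{n-1}+h_n$ for $n\geq3$. Also
\[
4a_1^2a_{-2}^2\leq(|g_{-1}|+h_{-1})^2\leq\tfrac{10}7|g_{-1}|^2+\tfrac{10}3h_{-1}^2.
\]
Discarding the terms with $n\leq-2$ and expanding, we get
\begin{equation}\label{eq:expand}
\begin{split}
\frac12\sum_nn|g_n|^2\leq{}&(a_1^2+Y)^2-\tfrac75a_1^2a_{-2}^2+\sum_{m\geq2}2(m+1)a_1^2a_m^2\\
&+8a_1ya_2^2+\sum_{m\geq4}a_1a_mR_m+E_1,
\end{split}
\end{equation}
where
\begin{gather*}
E_1\equiv\tfrac76h_{-1}^2+\tfrac12h_1^2+\sum_{n\geq3}\tfrac n2h_n^2,\\
R_m\equiv2(m+1)\sum_{k=2}^{m-1}a_ka_{m+1-k}+4\sum_{k=2}^{m-2}(k+1)a_ka_{k+1-m}.
\end{gather*}
Here the monomials in $\sum_{n\geq3}2na_1a_{n-1}h_n$ have been grouped by their largest index $m$. Note that $R_4=4a_2(3x+5y)$. With $r_m\equiv\frac35d_m-2$, Young's inequality gives
\begin{align*}
8a_1ya_2^2&\leq\tfrac34a_1^2a_2^2+\tfrac{64}3y^2a_2^2,\\
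a_1a_4R_4&\leq\tfrac14a_1^2a_2^2+6a_1^2a_4^2+\big(\tfrac38a_2^2+a_4^2\big)(3x+5y)^2,\\
a_1a_mR_m&\leq r_ma_1^2a_m^2+R_m^2/(4r_m)\qquad(m\geq5).
\end{align*}
Insert these in \eqref{eq:expand}. The terms $a_1^2a_m^2$ with $m\geq2$ add up to $2a_1^2W$, and $30xy(\frac38a_2^2+a_4^2)\leq4xyW$. By \eqref{eq:q2}, and since $Y\leq\sum_{k\neq2}a_k^2$, it remains to prove that
\begin{equation}\label{eq:goal}
E_1+E_2+E_3\leq W^2+\tfrac34\Delta^2,
\end{equation}
where
\[
E_2\equiv\sum_{m\geq5}\frac{R_m^2}{4r_m},\qquad E_3\equiv\tfrac{64}3y^2a_2^2+\big(\tfrac38a_2^2+a_4^2\big)(9x^2+25y^2)+\tfrac75a_{-2}^2\sum_{k\neq2}a_k^2.
\]

For an unordered pair $\{j,k\}$, let $P_{j,k}\equiv2d_jd_ka_j^2a_k^2$ if $j\neq k$, and let $P_{k,k}\equiv d_k^2a_k^4$. Writing $W=\sum\nu_kd_ka_k^2$, we have
\[
W^2+\tfrac34\Delta^2=\sum_{\{j,k\}}\big(\tfrac34+\nu_j\nu_k\big)P_{j,k},\qquad\nu_2=\tfrac74,\quad\nu_3=\nu_4=\tfrac23,\quad\nu_5=\tfrac{11}{20},
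\]
and all $\nu_k\geq0$. We will bound each $E_i$ by a linear combination of the $P_{j,k}$. We call the coefficient of $P_{j,k}$ in this bound the \emph{cost} of the pair.

\emph{Step 2: the costs in $E_1$.} By the Cauchy--Schwarz inequality, $h_n^2$ is at most $\sigma_n$ times the sum of the $P_{j,k}$ with $j+k=n$, where $\sigma_n\equiv\sum_{j+k=n}(d_jd_k)^{-1}$ is a sum over ordered pairs. Partial fractions give $\sigma_1=\frac{2\pi^2}3-6$ and
\[
\sigma_{2-n}=\sigma_n=\frac4{n(n-2)}+\frac4{(n-1)^2}-\frac2{n^2}-\frac2{(n-2)^2}\leq\frac4{n(n-2)}\qquad(n\geq3).
\]
In particular $\sigma_{-1}=\sigma_3=\frac19$, $\sigma_4=\frac14+\frac5{72}$ and $\sigma_5=\frac16+\frac{43}{900}$. The summands $\frac14$ and $\frac16$ come from the pairs $\{2,2\}$ and $\{2,3\}$, which we split off first:
\[
2h_4^2\leq4a_2^4+4(h_4-a_2^2)^2,\qquad\tfrac52h_5^2\leq14a_2^2y^2+\tfrac{35}4(h_5-2a_2y)^2.
\]
Thus $\{2,2\}$ costs $1$ and $\{2,3\}$ costs $\frac7{12}$. For any other pair with sum $n$ the cost is at most
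\[
\begin{array}{c|cccccc}
n&-1&1&3&4&5&\geq6\\\hline
\text{cost}&0.13&0.29&1/6&5/18&0.42&2/(n-2)
\end{array}
\]
and it is zero for the remaining values of $n$.

\emph{Step 3: the costs in $E_2$.} A pair occurs in at most one $R_m$. We have $m=j+k-1$ if $j,k\geq2$, and $m=k-j+1$ if $j<0<k$. First,
\begin{align*}
R_5&=16xy+12y^2+12a_2a_{-2}+24a_2a_4,\\
R_6&=20xa_4+16ya_{-2}+12a_2a_{-3}+28ya_4+28a_2a_5.
\end{align*}
We apply the Cauchy--Schwarz inequality, giving double weight to the last terms:
\begin{align*}
R_5^2&\leq\big(\tfrac{256}{24}+\tfrac{144}{36}+\tfrac{144}{24}+\tfrac{576}{96}\big)(P_{-1,3}+P_{3,3}+P_{-2,2}+2P_{2,4}),\\
R_6^2&\leq\big(\tfrac{400}{48}+\tfrac{256}{72}+\tfrac{144}{48}+\tfrac{784}{144}+\tfrac{784}{160}\big)(P_{-1,4}+P_{-2,3}+P_{-3,2}+P_{3,4}+2P_{2,5}).
\end{align*}
Since $4r_5=40$ and $4r_6=64$, the costs are at most $\frac23$ for $m=5$ and $\frac{19}{48}$ for $m=6$, and twice these for $\{2,4\}$ and $\{2,5\}$. For $m\geq7$ we use equal weights, and the constant is at most
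\[
4(m+1)^2\sigma_{m+1}+8\sum_{k=2}^{m-2}\frac{(k+1)^2}{d_k\,d_{k+1-m}}\leq\frac{64}3+8\Big(\frac95+\frac{27/10}{20}+\frac{13/15}{12}+\frac{17/60}6\Big)<38.
\]
Here we used that $\sum_{j<0}1/d_j=1$, and that $(k+1)^2/d_k-\frac95$ equals $\frac{27}{10},\frac{13}{15},\frac{17}{60}$ for $k=2,3,4$ and is non-positive for $k\geq5$. Dividing by $4r_m$, the cost is at most $0.41$ for $m=7$, $0.31$ for $m=8$ and $0.24$ for $m\geq9$.

\emph{Step 4: adding the costs.} The costs in $E_3$ are read off directly. For the pairs with $m\leq6$ we obtain the following bounds.
\[
\begin{array}{c|ccc|c}
\{j,k\}&E_1&E_2&E_3&\frac34+\nu_j\nu_k\\\hline
\{-1,2\}&0.29&0&27/64&3/4\\
\{-1,3\},\ \{-2,2\}&0&2/3&0&3/4\\
\{-1,4\}&1/6&19/48&3/16&3/4\\
\{-2,3\}&0.29&19/48&0.02&3/4\\
\{-3,2\}&0.13&19/48&0&3/4\\
\{2,2\}&1&0&0&61/16\\
\{2,3\}&7/12&0&1.28&23/12\\
\{3,3\}&1/2&2/3&0&43/36\\
\{2,4\}&1/2&4/3&0&23/12\\
\{3,4\}&2/5&19/48&25/144&43/36\\
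\{2,5\}&2/5&19/24&0&137/80
\end{array}
\]
In each row the total cost is at most the last entry.

Now let $m\geq7$. A pair of positive indices has $n=m+1\geq8$, so it costs at most $\frac13+0.41<\frac34$. A pair of indices of opposite signs has $m\geq n+3$ and costs at most $0.01$ in $E_3$. Its cost in $E_1+E_2$ is at most $0.29+0.41$ if $n\leq4$, at most $0.42+0.31$ if $n=5$, and at most $0.5+0.24$ if $n\geq6$. The total is again at most $\frac34$. Finally, a pair of negative indices occurs only in $E_3$, where it costs at most $0.06$. This proves \eqref{eq:goal}.
\end{proof}

For the second lemma we set
\[
\Pi\equiv\frac{\sqrt3}4(3x^2+2xy+15y^2)+\sum_{k\in I}|k|\sqrt{d_k}\,a_k^2.
\]

\begin{lemma}\label{lem:scalar}
Let $a_k\geq0$ satisfy $X<\infty$ and $\sum_kka_k^2=1$. If $0<M\leq q^2+\frac34\Delta^2$ and $0\leq\lambda\leq\sqrt3$, then
\[
H(\lambda)\equiv\frac{(x-3y)^2}8+\frac{(\lambda+\Pi)^2}X-\lambda^2+\frac{\sqrt3}2\lambda\Big(\frac S{\sqrt M}-1\Big)\geq0,
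\]
with strict inequality if $\Delta>0$.
\end{lemma}

\begin{proof}
If $\Delta=0$ then $S=X=q=1$, $\Pi=0$ and $M\leq1$, so the claim is clear. Let $\Delta>0$. As $X=1+\Delta$, the function $H$ is concave, and $H(0)>0$. It is therefore enough to show that $H(\sqrt3)>0$. Put
\[
\tau\equiv\frac\Pi{\sqrt3}+\frac{(x-3y)^2}{48},\qquad b\equiv4\tau-2\Delta,\qquad s\equiv q-1.
\]
The definition of $q$ says precisely that $q=S+b$. Moreover
\begin{equation}\label{eq:ranges}
\tfrac38\Delta\leq\tau\leq\Delta,\qquad\tfrac14\Delta\leq s\leq\Delta+b.
\end{equation}
The bounds for $\tau$ follow from $0\leq2xy\leq x^2+y^2$ and from $\frac23\leq k^2/d_k\leq2$ for $k\in I$. The upper bound for $s$ is the inequality $S\leq X$. The lower bound follows from \eqref{eq:w}, because
\[
s=(x+y)^2+\tfrac1{12}(x-3y)^2+\sum_{k\in I}(w_k-k)a_k^2.
\]
Since $1+\tau\leq X$, we have $2(1+\tau)^2\leq2(1+\Pi/\sqrt3)^2+\frac1{12}X(x-3y)^2$. Hence
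\[
\frac23H(\sqrt3)\geq\frac S{\sqrt M}-\frac TX,\qquad T\equiv3X-2(1+\tau)^2=X-b-2\tau^2.
\]
We may assume that $T>0$. A direct calculation gives
\[
\frac{SX}T=q+\frac e{2T},\qquad e\equiv\Big(\Delta-\frac b2\Big)^2+2bs+4s\tau^2.
\]
It suffices to prove that $qe\geq\frac34\Delta^2T$, since then $(SX/T)^2>q^2+\frac34\Delta^2\geq M$.

Write $b=\beta\Delta$, $s=\sigma\Delta$ and $\kappa\equiv(1+\beta/2)^2$. By \eqref{eq:ranges} we have $\beta\geq-\frac12$, $\kappa\geq\frac9{16}$ and $\frac14\leq\sigma\leq1+\beta$. The required inequality reads
\begin{equation}\label{eq:Phi}
\Phi(\sigma)\equiv(1+\sigma\Delta)\Big(\big(1-\tfrac\beta2\big)^2+2\beta\sigma+\sigma\kappa\Delta\Big)\geq\tfrac34\Big(1+(1-\beta)\Delta-\tfrac\kappa2\Delta^2\Big)=\tfrac34T.
\end{equation}
It holds for $\sigma=\frac14$. Indeed, $\frac18(4+\beta+\beta^2)\geq\frac{15}{32}\geq\frac5{16}(1-\beta)$, and so
\begin{align*}
\Phi(\tfrac14)-\tfrac34T&=\tfrac14(1-\beta)^2+\Big(\tfrac18(4+\beta+\beta^2)-\tfrac34(1-\beta)\Big)\Delta+\tfrac7{16}\kappa\Delta^2\\
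&\geq\Big(\tfrac12(1-\beta)-\tfrac7{16}\Delta\Big)^2.
\end{align*}
If $\beta\geq0$ then $\Phi$ is increasing for $\sigma\geq0$, and we are done. Let $\beta<0$. For $\frac12\leq\sigma\leq1+\beta$ we have $(1-\frac\beta2)^2+2\beta\sigma\geq1+\beta+\frac94\beta^2\geq\frac89$, whence
\[
\Phi(\sigma)-\tfrac34T\geq\big(1+\tfrac12\Delta\big)\big(\tfrac89+\tfrac9{32}\Delta\big)-\tfrac34\big(1+\tfrac32\Delta-\tfrac9{32}\Delta^2\big)=\tfrac5{36}-\tfrac{115}{288}\Delta+\tfrac{45}{128}\Delta^2.
\]
This is positive, as its discriminant is negative. On $[\frac14,\frac12]$ the function $\Phi$ is a product of two positive affine functions, so it is log-concave and attains its minimum at an endpoint. This proves \eqref{eq:Phi} in all cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The $a_k$ are locally absolutely continuous and $\sum_k(a_k')^2\leq\av{|u_t|^2}$. Hence $\sum_k|k|a_k|a_k'|$ is integrable, and we may differentiate \eqref{eq:area} and \eqref{eq:V} term by term. We obtain $\sum_kka_ka_k'=\lambda\rho^2$ and $Q'=2\sum_k\xi_ka_k'$, where $\xi_0=\xi_1=0$ and
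\[
\xi_{-1}=\tfrac{\sqrt3}4(3x-y),\qquad\xi_3=-\tfrac{\sqrt3}4(x+5y),\qquad\xi_k=-\sgn(k)\sqrt{d_k}\,a_k\quad(k\in I).
\]
These satisfy $\sum_k\xi_k^2=\Delta-\frac18(x-3y)^2$ and $\sum_kka_k\xi_k=-\Pi$. Thus
\[
L-Q'\geq\sum_k(a_k'-\xi_k)^2+\frac{(x-3y)^2}8-\lambda^2\rho^2.
\]
By the Cauchy--Schwarz inequality, the sum is at least $(\lambda\rho^2+\Pi)^2/X$. As $M'=4\lambda\rho^2S$, it follows that
\[
L-V'\geq\frac{(x-3y)^2}8+\frac{(\lambda\rho^2+\Pi)^2}X-\lambda^2\rho^2+\frac{\sqrt3}2\lambda\rho^2\Big(\frac S{\sqrt M}-1\Big).
\]
By Lemmas \ref{lem:M} and \ref{lem:quartic}, $M\leq q^2+\frac34\Delta^2$ for a.e.\ $t$. We conclude by applying Lemma \ref{lem:scalar} to $a_k/\rho$ and $M/\rho^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\ref{it:sym}]
Let $u\in\A_1(f)$. We have $V(0)\geq0$, since $Q(0)=0$ and $M(0)\leq1$. Also $V\leq CX$ for an absolute constant $C$, and $X$ is integrable, so $\liminf_{t\to-\infty}V\leq0$. Proposition \ref{prop:main} now gives $\int_{-\infty}^0L\dd t\geq0$. If equality holds then $\Delta=0$ a.e. In that case \eqref{eq:L} shows that $K=0$ a.e., and $u=\phi$ by Lemma \ref{lem:unique}.
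\end{proof}

\section{Symmetry breaking for layered data}\label{sec:break}

In the last two sections we use the weights
\[
\omega(t)\equiv(\rho/r)^{2p-2},\qquad U(\lambda)\equiv(1+\lambda^2)^{p-1}.
\]
They satisfy $|\D\phi|^{2p-2}=\omega U(\lambda)$ and $\omega'=2(p-1)(\lambda-1)\omega$. We begin by computing a second variation.

\begin{lemma}\label{lem:var}
Let $f$ be a smooth positive datum, let $n\geq2$ be an integer and put $N\equiv n^2-1$. Suppose that the real functions $a,s\in C_c^\infty(-\infty,0)$ satisfy $a'=-\lambda s$ and
\[
\mathcal Q\equiv\int\omega U(\lambda)\Big(Z(\lambda)s^2+\frac{(s'-\lambda Na)^2}{n^2}+(1-\lambda^2)Na^2\Big)\dd t<0,
\]
where $Z(\lambda)\equiv1+3\lambda^2+2(p-1)\frac{(1-\lambda^2)^2}{1+\lambda^2}$. Then $\phi$ is not a $2p$-energy minimiser for $f$.
\end{lemma}

\begin{proof}
Let $v\equiv e^{i\theta}\big(a\cos n\theta+i\frac{s-a}n\sin n\theta\big)$. The field $v\circ\phi^{-1}$ is smooth and compactly supported in $B\setminus\{0\}$. Its divergence is $\rho^{-1}(a'/\lambda+s)\cos n\theta=0$. Composing its flow with $\phi$, we obtain maps $u_\varepsilon\in\A_p(f)$ which agree with $\phi$ outside a fixed compact annulus, and $u_\varepsilon=\phi+\varepsilon v+O(\varepsilon^2)$ in $C^1$.

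Since $K$ and $\Delta$ are non-negative quadratic forms which vanish at $\phi$, for $u_\varepsilon$ we find
\[
K=\frac{\varepsilon^2}2\Big(4\lambda^2s^2+\frac{(s'-\lambda Na)^2}{n^2}\Big)+O(\varepsilon^3),\qquad\Delta=\frac{\varepsilon^2}2(s^2+Na^2)+O(\varepsilon^3).
\]
The function $r^2(|\D u_\varepsilon|^2-|\D\phi|^2)$ equals $2\varepsilon\rho(1-\lambda^2)s\cos n\theta+O(\varepsilon^2)$, and its mean over $\theta$ is given by \eqref{eq:L}. Expanding the $p$-th power to second order, we obtain $\E_p(u_\varepsilon)-\E_p(\phi)=\pi p\,\varepsilon^2\mathcal Q+O(\varepsilon^3)$.
\end{proof}

We now let $\lambda$ oscillate. Given a bounded $1$-periodic function $\mu\geq0$, denote means over a period by a bar and set
\[
m\equiv\overline\mu,\qquad U_*\equiv\Big(\overline{1/U(\mu)}\Big)^{-1},\qquad\Gamma_n(\mu)\equiv\Big(1-\frac1{n^2}\Big)m^2U_*+\overline{U(\mu)(1-\mu^2)},
\]
where $n=\infty$ is allowed.

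\begin{lemma}\label{lem:layers}
Let $\Lambda>1$ and $0\leq\mu\leq\Lambda$. Suppose either that $\Gamma_\infty(\mu)<0$, or that $p=1$ and $\Gamma_2(\mu)<0$. Then there is a positive datum $f\in C^\infty(\overline B)$, with $\lambda[f]\leq\Lambda$, for which $\phi$ is not a $2p$-energy minimiser.
\end{lemma}

\begin{proof}
By approximation we may assume that $\mu$ is smooth and positive. Let $\chi$ be a periodic function with $\chi'=\mu-mU_*/U(\mu)$. Fix $n$, an interval $J=(t_0,-1)$ and a non-zero $A\in C_c^\infty(J)$.

For $h>0$ put $\lambda_h(t)\equiv\mu(t/h)$ on $J$. Extend it to a smooth function with values in $(0,\Lambda]$ which equals $1$ near $0$ and near $-\infty$. It corresponds to the smooth positive datum $f_h\equiv\lambda_h\rho_h^2/r^2$, where $\rho_h\equiv\exp(-\int_t^0\lambda_h)$. Define
\[
s_h\equiv-\frac{A'}m+hNA\,\chi(t/h)-\kappa_hA^2,\qquad a_h(t)\equiv-\int_{t_0}^t\lambda_hs_h,
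\]
with the constant $\kappa_h$ chosen so that $\int_J\lambda_hs_h=0$. Then $a_h,s_h\in C_c^\infty(J)$. As $h\to0$ we have $\lambda_h\rightharpoonup m$ weakly on $J$, so $\kappa_h\to0$. Hence, uniformly on $J$,
\[
a_h\to A,\qquad s_h\to-\frac{A'}m,\qquad s_h'-\lambda_hNa_h=-\frac{A''}m-\frac{mU_*}{U(\lambda_h)}NA+o(1),
\]
and $\omega_h/\omega_h(t_0)\to e^{2(p-1)(m-1)(t-t_0)}$. Therefore $\mathcal Q/\omega_h(t_0)$ converges to
\[
\int_Je^{2(p-1)(m-1)(t-t_0)}\bigg(N\Gamma_n(\mu)A^2+\frac{2NU_*}{n^2}AA''+\frac{\overline{U(\mu)}}{n^2m^2}(A'')^2+\frac{\overline{U(\mu)Z(\mu)}}{m^2}(A')^2\bigg)\dd t.
\]
If $\Gamma_\infty(\mu)<0$, this is negative for large $n$. If $p=1$ and $\Gamma_2(\mu)<0$, it is negative when $n=2$ and $A$ is a fixed function dilated to a sufficiently long interval $J$. In both cases Lemma \ref{lem:var} applies for small $h$.
\end{proof}

Let $\mu_\vartheta$ be equal to $\Lambda$ on a proportion $\vartheta$ of the period and to $0$ on the rest.

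\begin{proof}[Proof of Theorem \ref{thm:A}\ref{it:break}]
For $p=1$ we have $\Gamma_2(\mu_\vartheta)=\frac34\vartheta^2\Lambda^2+1-\vartheta\Lambda^2$. Thus $\Gamma_2(\mu_{2/3})=1-\Lambda^2/3<0$, and Lemma \ref{lem:layers} provides the datum $f$.

A minimiser $u$ exists by the Direct Method, since Jacobians converge as distributions along sequences converging weakly in $W^{1,2}$. The maps $u^\alpha(z)\equiv e^{-i\alpha}u(e^{i\alpha}z)$ are also minimisers. If they all coincided with $u$, then $u=c_1(t)e^{i\theta}$ with $|c_1|=\rho$. This would give $|\D u|\geq|\D\phi|$ a.e., which is impossible. Hence $\{\alpha:u^\alpha=u\}$ is a proper closed subgroup of the circle. It is therefore finite, and uncountably many of the $u^\alpha$ are distinct.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:B}]
Let $\Lambda>1+2^{1-p}$ and $U=U(\Lambda)\geq2^{p-1}$, so that $U\Lambda-1>U$. Choose $\vartheta=(\Lambda+1-1/U)^{-1}\in(0,1)$. Then $mU_*=1$ and
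\[
\Gamma_\infty(\mu_\vartheta)=\vartheta\Lambda+1-\vartheta-\vartheta U\,(\Lambda^2-1)=\frac\vartheta U\big(U^2-(U\Lambda-1)^2\big)<0.
\]
By Lemma \ref{lem:layers}, $\lambda_p\leq\Lambda$.
\end{proof}

\section{Symmetric minimisers for higher exponents}\label{sec:p}

Let $u\in\A_p(f)$ with $\lambda[f]<\infty$, and write $\eta\equiv p-1$. For $k\geq2$ and $j\geq1$ we define
\[
\varepsilon_k\equiv(k-p)^+,\qquad\varepsilon_{-j}\equiv\begin{cases}2j+1&\text{if }j\leq\eta-1,\\j+\min\{j,\eta\}&\text{otherwise},\end{cases}\qquad G\equiv\sum_{k\neq0,1}\varepsilon_k|k|a_k^2.
\]
Note that $\varepsilon_k\leq3|k|$. The form $G$ does not see the low positive modes. The next lemma shows that the constraint ties them to the negative ones.

\begin{lemma}\label{lem:pair}
There is an absolute constant $C$ such that, for a.e.\ $t$ with $\lambda(t)\geq1$,
\[
\Delta\leq(1+C/p)\,G+Cp^3K.
\]
\end{lemma}

\begin{proof}
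By homogeneity we may take $\rho=1$. Since $(u_t+i\lambda u_\theta)\wedge u_\theta=\lambda(1-|u_\theta|^2)$, we have
\begin{equation}\label{eq:speed}
\Delta\leq\big\langle\big||u_\theta|^2-1\big|\big\rangle\leq\sqrt{KX}.
\end{equation}
If $\Delta\geq\frac12$ this gives $\Delta\leq3K$. So let $\Delta\leq\frac12$. Then $X\leq\frac32$, and $a_1^2\geq1-\Delta\geq\frac12$ by \eqref{eq:area}.

Put $y_k\equiv|k|a_k$. For $k\geq2$, the $(k-1)$-th Fourier coefficient of $|u_\theta|^2$ is $kc_k\bar c_1+(2-k)c_1\bar c_{2-k}$, up to an error of at most $\sum_{l\neq1}y_l^2\leq2\Delta$. By \eqref{eq:speed}, $a_1|y_k-y_{2-k}|\leq3\sqrt{KX}$, and so $|y_k-y_{2-k}|^2\leq27K$. Thus $y_2^2\leq27K$ and
\begin{equation}\label{eq:maxmin}
\max\{y_k^2,y_{2-k}^2\}\leq(1+1/p)\min\{y_k^2,y_{2-k}^2\}+27(1+p)K.
\end{equation}

We compare $\Delta=\sum(1-\frac1k)y_k^2$ with $G=\sum\frac{\varepsilon_k}{|k|}y_k^2$. For $1\leq j\leq p^2$ we group the indices $-j$ and $k=j+2$. Their coefficients in $\Delta$ add up to $2+\frac2{jk}$. If $j\leq\eta-1$, their coefficients in $G$ add up to at least $2+\frac1j$, which is larger. Otherwise $k>p$, and they add up to at least $2-\frac pk+\frac\eta k=2-\frac1k$. In both cases the first sum is at most $1+2/p$ times the second, and we apply \eqref{eq:maxmin}. Apart from $k=2$, the remaining indices are $k>p^2+2$ and $k<-p^2$. For these $1-\frac1k\leq(1+C/p)\varepsilon_k/|k|$, and the lemma follows.
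\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:B}]
Let $\lambda[f]\leq1+\delta$ and write $U=U(\lambda)$. By the convexity of $s\mapsto s^p$,
\[
\E_p(u)-\E_p(\phi)\geq2\pi p\int_{-\infty}^0\omega UL\dd t.
\]
For a parameter $\vartheta\in(0,1]$, let $V_p\equiv-\vartheta\omega\sum_{k\neq0,1}\sgn(k)\varepsilon_ka_k^2$. Then $V_p(0)=0$ and $|V_p|\leq3\omega X$. Since $\rho^2\leq X$ and $u\in W^{1,2p}$, both $\omega X$ and $\omega UL$ are integrable. Arguing as for Theorem \ref{thm:A}\ref{it:sym}, we will have $\lambda_p\geq1+\delta$ once we show that
\begin{equation}\label{eq:pgoal}
UL-V_p'/\omega\geq0\quad\text{a.e., with strict inequality where }\Delta>0.
\end{equation}
With $b_k\equiv|c_k'-k\lambda c_k|$, identity \eqref{eq:L} gives
\begin{equation}\label{eq:pdiff}
UL-\frac{V_p'}\omega\geq U\sum_kb_k^2+U\,(1-\lambda^2)\Delta+2\vartheta\sum_{k\neq0,1}\varepsilon_k\Big(\big(|k|\lambda+\sgn(k)\eta(\lambda-1)\big)a_k^2-a_kb_k\Big).
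\end{equation}

\emph{The case $\lambda<1$.} Minimising in $b_k$, we see that the right-hand side of \eqref{eq:pdiff} is at least $\sum_{k\neq0,1}F_k(\vartheta\varepsilon_k)a_k^2$, where
\[
F_k(\varepsilon)\equiv-\varepsilon^2/U+2\varepsilon\big(|k|\lambda-\sgn(k)\eta(1-\lambda)\big)+U\,(1-\lambda^2)d_k.
\]
The function $F_k$ is concave and $F_k(0)>0$, so it suffices to check that $F_k(\varepsilon_k)>0$ when $\varepsilon_k>0$. Replacing $U$ by $1$ gives a lower bound which is concave in $\lambda$. Unless $k=-j$ with $1\leq j\leq\eta-1$, this bound is non-negative at $\lambda=1$, because $\varepsilon_k\leq2|k|$. It is positive at $\lambda=0$, because $\varepsilon_k(\varepsilon_k+2\eta)\leq(k-1)^2$ for $k\geq2$ and $\varepsilon_{-j}(\varepsilon_{-j}-2\eta)\leq j^2$. In the excluded case $\eta\geq2$, so $U\geq\frac32$ for $\lambda\geq\frac12$. Hence, for all $\lambda<1$,
\[
F_{-j}(\varepsilon_{-j})/\varepsilon_{-j}>2j+2(1-\lambda)-(2j+1)/U\geq0.
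\]

\emph{The case $1\leq\lambda\leq1+\delta$.} We now use only half of the first sum in \eqref{eq:pdiff} to absorb the terms $a_kb_k$, and obtain
\[
UL-V_p'/\omega\geq2\vartheta(1-3\vartheta/U-\eta\delta)\,G+\tfrac12UK-U\,(\lambda^2-1)\Delta.
\]
By Lemma \ref{lem:pair}, \eqref{eq:pgoal} holds provided that, for all $\lambda\in[1,1+\delta]$,
\[
(1+C/p)(\lambda^2-1)\,U<2\vartheta(1-3\vartheta/U-\eta\delta)\qquad\text{and}\qquad Cp^3(\lambda^2-1)<\tfrac12.
\]
For any fixed $p$, both conditions hold with $\vartheta=\frac16$ and $\delta>0$ small. Thus $\lambda_p>1$.

Finally, fix $\gamma\in(0,1)$ and take $\vartheta=1$ and $\delta=\gamma2^{1-p}$. As $p\to\infty$ we have $U\geq2^{p-1}\to\infty$, $p^3\delta\to0$ and $(\lambda^2-1)\,U\leq2\gamma+o(1)$. Both conditions therefore hold for large $p$, and so $\liminf_{p\to\infty}2^{p-1}(\lambda_p-1)\geq\gamma$. Together with the upper bound, this completes the proof.
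\end{proof}

\end{document}
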